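\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\rs}{Ruzsa-Szemer\'{e}di}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Direct Construction of Dense \rs\ Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of two theorems of Alon and Shraibman: there are nearly complete
uniform hypergraphs on $n$ vertices that decompose into $n^{1+O(1/\log\log n)}$ induced
partial Steiner systems, and at every density below the Tur\'an density there are
hypergraphs in which each edge lies in at least one and at most $n^{O(1/\log\log n)}$
simplices. The vertices are points of a grid, and an edge is labelled by its sum and by the
values of one linear map on its vertices. A single computation, the same for all
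uniformities, shows that the edges with a given label form an induced partial Steiner
system. No communication protocols, volume estimates or greedy colorings are needed.
\end{abstract}

\section{Introduction}

Consider the graphs with $n$ vertices and at least $cn^2$ edges in which each edge belongs
to a triangle, and let $h(n,c)$ be the largest $h$ such that all of them have an edge
belonging to $h$ or more triangles. The problem of estimating $h(n,c)$ is due to Erd\H{o}s
and Rothschild, see \cite{Er}. For fixed $c>0$ this function tends to infinity, by the
triangle removal lemma \cite{RSz}. Fox and Loh \cite{FL} proved that it grows slowly when
$c<1/4$, namely $h(n,c)\le n^{14/\log\log n}$ for large $n$. (All logarithms are natural.)

A related question, going back to Ruzsa and Szemer\'edi \cite{RSz}, asks for dense graphs
that split into few induced matchings. Building on \cite{FL}, Alon, Moitra and Sudakov
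\cite{AMS} found graphs of edge density $1-o(1)$ for which $n^{1+o(1)}$ matchings suffice.
Alon and Shraibman \cite{AS} recast both constructions as Number On the Forehead protocols,
using a connection from \cite{LPS}, and in this way extended them to hypergraphs. Our aim
is to give a simpler proof of their two theorems.

Fix $k\ge 3$. A {\em $(k-1)$-graph} is a $(k-1)$-uniform hypergraph, and the {\em simplex}
$K_k$ is the complete $(k-1)$-graph on $k$ vertices. Define $h_{k-1}(n,c)$ in the same way
as $h(n,c)$, with $(k-1)$-graphs, $cn^{k-1}$ and copies of $K_k$ in place of graphs, $cn^2$
and triangles. Write $ex_{k-1}(n,K_k)$ for the largest number of edges in a $K_k$-free
$(k-1)$-graph on $n$ vertices, and let
$$
d_k=\lim_{n\to\infty}\frac{ex_{k-1}(n,K_k)}{n^{k-1}}
$$
be the Tur\'an density. The limit exists by \cite{KNS}, and $d_3=1/4$.

\begin{theorem}
\label{t11}
Fix $k\ge3$, $c<d_k$ and $b>4\log(k-1)$. Then $h_{k-1}(n,c)\le n^{b/\log\log n}$ for all
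sufficiently large $n$.
\end{theorem}

The threshold $d_k$ cannot be raised, since above it supersaturation \cite{ES} forces some
edge into linearly many simplices.

For a $(k-1)$-graph $G$ and a set $U$ of vertices, the {\em induced subgraph} $G[U]$
consists of all edges of $G$ contained in $U$. A {\em partial Steiner system} is a
$(k-1)$-graph in which any $k-2$ vertices lie in at most one edge. For $k=3$ this is a
matching.

\begin{theorem}
\label{t12}
Fix $k\ge3$ and $b>4\log(k-1)$. For all sufficiently large $n$, some $(k-1)$-graph with $n$
vertices and $(1-o(1))\binom{n}{k-1}$ edges is the edge-disjoint union of at most
$n^{1+b/\log\log n}$ induced partial Steiner systems.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{AS}, with an explicit value for the constant in the
exponent. For $k>3$ the proof in \cite{AS} is given in outline, and the property it provides
is that an edge belongs to a given system once the system covers all its $(k-2)$-subsets. We
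prove that the systems are induced in the usual, stronger, sense defined above.

The geometric setting is that of \cite{FL} and \cite{AMS}: a grid of high dimension,
concentration of a quadratic quantity, and a convexity argument in the spirit of Behrend
\cite{Be}. Labelling an edge by its sum, together with a vertex color that separates nearby
points, is the idea of Protocol~2 in \cite{AS}. We make two changes. First, edges are defined
by the inner products of their vertices with their sum, which treats all $k$ at once. Second,
the coloring is a linear map, the syndrome map of a Reed-Solomon code \cite{RS}. Such a
coloring is obtained without counting lattice points, and it separates nearby {\em sums} as
well as nearby vertices, which is what makes the systems induced. (Linear codes also occur in
the second construction of \cite{AMS}, where they are used differently and give
$n^{2-\delta}$ matchings for a small $\delta>0$.) The only tools we need are Chebyshev's
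inequality, the Vandermonde determinant and Bertrand's postulate.

Section~\ref{s2} describes the construction and states its properties. Section~\ref{s3}
derives the two theorems from these properties, which are proved in Section~\ref{s4}.
Section~\ref{s5} compares the argument with the earlier ones.

\section{From sums to graphs and hypergraphs}
\label{s2}

\subsection{Background and notation}

\paragraph{General notation}
Throughout, $r=k-1\ge2$ and $[q]=\{1,\ldots,q\}$. The {\em density} of an $r$-graph on $n$
vertices is its number of edges divided by $\binom nr$. The coordinates of a vector
$w\in\mathbb{Z}^d$ are $w(1),\ldots,w(d)$, and $\|w\|$ is its Euclidean norm. For a finite
set $e\subset\mathbb{Z}^d$ we put $s(e)=\sum_{x\in e}x$.

\paragraph{Syndromes}
Let $q,t,d$ be positive integers and $p$ a prime, with $q,t\le d<p$. Define the additive map
$\phi:\mathbb{Z}^d\to\mathbb{F}_p^t$ by
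$$
\phi(w)=\sum_{i=1}^d w(i)\,(1,i,i^2,\ldots,i^{t-1}) \pmod p .
$$
We call $\phi(w)$ the {\em color} of $w$, and write $\Phi(e)=\{\phi(x):x\in e\}$. The
following fact is standard in coding theory.

\begin{lemma}
\label{short}
If $w\in\mathbb{Z}^d$, $\|w\|^2\le t$ and $\phi(w)=0$, then $w=0$.
\end{lemma}

\begin{proof}
At most $t$ coordinates of $w$ are nonzero. Any $t$ of the vectors $(1,i,\ldots,i^{t-1})$,
$i\in[d]$, form an invertible Vandermonde matrix over $\mathbb{F}_p$, so $p$ divides every
$w(i)$. But $|w(i)|\le t<p$.
\end{proof}

\subsection{A construction}

Let $V=[q]^d$, and let $\mu$ be the expectation of $\ip{x_1}{x_1+\cdots+x_r}$, where
$x_1,\ldots,x_r$ are independent uniform points of $V$. Each $s\in\mathbb{Z}^d$ determines
a {\em slab}
$$
V_s=\Big\{x\in V:\ |\ip{x}{s}-\mu|\le \frac{t}{4r}\Big\}.
$$

\bigskip
\noindent\fbox{
\begin{minipage}{0.95\textwidth}
\begin{construction}
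\label{con}
The $r$-graph $G$ has vertex set $V$. A set $e$ of $r$ vertices is an edge if
\begin{enumerate}
\item its vertices have distinct colors, and
\item it lies in the slab of its own sum, that is, $e\subseteq V_{s(e)}$.
\end{enumerate}
The {\em label} of the edge $e$ is the pair $(s(e),\Phi(e))$.
\end{construction}
\end{minipage}
}
\bigskip

\begin{theorem}
\label{main}
The $r$-graph $G$ of Construction~\ref{con} has the following properties.
\begin{enumerate}
\item Its density is at least $1-r^2/q-16r^5q^4d/t^2$.
\item There are at most $(rq)^dp^{rt}$ labels, and the edges with any one label form an
induced partial Steiner system.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{s4}, and does not depend on the next section.

\section{Deriving Theorems~\ref{t11} and \ref{t12} from Theorem~\ref{main}}
\label{s3}

\subsection{Nearly complete hypergraphs}

We begin with Theorem~\ref{t12}.

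\paragraph{Choosing the parameters}
Fix $a>4$ with $a\log r<b$. Given a large $n$, take
$$
q=\big\lceil(\log n)^{1/a}\big\rceil,\qquad
d=\Big\lceil\frac{\log n}{\log q}\Big\rceil,\qquad
t=\Big\lceil\frac{d}{\log^2 d}\Big\rceil,
$$
and a prime $p$ with $d<p\le 2d$. Then $n\le q^d<qn$ and $d=(a+o(1))\log n/\log\log n$. In
particular $q,t\le d$.

\paragraph{Conclusion}
Since $a>4$ we have $q^4d/t^2\le q^4(\log d)^4/d=o(1)$, so $G$ has density $1-o(1)$. Both
$q$ and $p^{rt}$ are $2^{o(d)}$, so the number of labels is at most
$$
qn\cdot r^dp^{rt}=n\cdot r^{(1+o(1))d}\le n^{1+b/\log\log n}.
$$
By averaging, there is a set $W$ of exactly $n$ vertices such that $G[W]$ is at least as
dense as $G$. Replacing each system $G[U]$ by $G[U\cap W]$ gives the required decomposition
of $G[W]$. \qed

\subsection{Bounding $h_{k-1}(n,c)$}

Theorem~\ref{t11} follows from Theorem~\ref{t12} by a known argument, which we give in full.
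One adds a vertex for each system, as in \cite{RSz}, duplicates the old vertices, as
suggested by Alon in \cite[Remark 2]{FL}, and intersects with a $K_k$-free hypergraph, as in
\cite{AS}.

\paragraph{Choosing the parameters}
Fix $b'$ with $4\log r<b'<b$, and $0<\delta<1$ with $(1-\delta)^rd_k>c$. For large $n$ let
$\ell=\lfloor n^{b/\log\log n}\rfloor$ and $m=\lfloor(1-\delta)n/\ell\rfloor$. As
$m\to\infty$, Theorem~\ref{t12} gives an $r$-graph $H$ of density $1-o(1)$ on $m$ vertices,
decomposed into partial Steiner systems $H[U_1],\ldots,H[U_M]$, where
$$
M\le m\cdot m^{b'/\log\log m}\le \frac n\ell\cdot n^{b'/\log\log n}=o(n).
$$

\paragraph{The hypergraph}
Let $A=V(H)\times[\ell]$ and let $\pi:A\to V(H)$ be the projection. Then
$|A|=(1-\delta-o(1))n$, and all but $o(n^r)$ of the $r$-subsets of $A$ project onto edges of
$H$. Take a largest $K_k$-free $r$-graph on $A$, and let $F$ consist of those of its edges
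that project onto edges of $H$. Thus
$$
|F|\ge\big((1-\delta)^rd_k-o(1)\big)n^r\ge cn^r.
$$
Add to $A$ new vertices $v_1,\ldots,v_M$, and then isolated vertices to reach a total of
$n$. Call $e\cup\{v_i\}$ a {\em cone} if $e\in F$ and $\pi(e)\subseteq U_i$. Each $e\in F$
lies in exactly one cone. Let $F^*$ be the $r$-graph formed by all $r$-subsets of cones. Its
edges inside $A$ are exactly those of $F$, and each of its edges lies in a copy of $K_k$.

\paragraph{Counting simplices}
Every copy of $K_k$ in $F^*$ is a cone. Indeed, $F$ is $K_k$-free and no edge contains two
new vertices, so the copy has vertex set $e\cup\{v_i\}$ with $e\in F$. Each vertex of $e$
shares an edge with $v_i$, and hence projects into $U_i$.

An edge of $F$ therefore lies in just one copy. Any other edge of $F^*$ has the form
$g\cup\{v_i\}$ with $|\pi(g)|=r-1$. If a vertex $u$ completes it to a cone, then
$\pi(g)\cup\{\pi(u)\}$ is an edge of the partial Steiner system $H[U_i]$. This determines
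$\pi(u)$ and leaves at most $\ell$ choices for $u$. Hence $h_{k-1}(n,c)\le\ell$. \qed

\section{Proof of Theorem~\ref{main}}
\label{s4}

\subsection{The density}

Choose $x_1,\ldots,x_r\in V$ independently and uniformly, and let $s$ be their sum. The first
entry of $\phi(x)$ is the sum of the coordinates of $x$ modulo $p$. As $q<p$, conditioning on
everything but one coordinate of $x_i$ shows that $P(\phi(x_i)=\phi(x_j))\le1/q$ for
$i\ne j$. Next, $\ip{x_i}{s}$ has mean $\mu$ and is a sum of $d$ independent terms in
$[0,rq^2]$, so its variance is at most $r^2q^4d$. By Chebyshev's inequality,
$P(x_i\notin V_s)\le16r^4q^4d/t^2$.

Thus, with probability at least $1-r^2/q-16r^5q^4d/t^2$, the points have distinct colors and
lie in $V_s$, in which case they are distinct and form an edge. The density of $G$ is the
probability of this event conditioned on the points being distinct, which is no smaller.

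\subsection{The decomposition}

The bound on the number of labels holds because $s(e)\in[rq]^d$ and $\Phi(e)$ is an
$r$-subset of $\mathbb{F}_p^t$. Edges with the same label form a partial Steiner system,
since the sum and $r-1$ of the vertices determine the remaining vertex.

To see that this system is induced, fix an edge $e$, write $s=s(e)$, and let
$$
U=\{x\in V_s:\ \phi(x)\in\Phi(e)\}.
$$
Every edge with the label of $e$ is contained in $U$. Conversely, let $e'\subseteq U$ be an
edge and write $s'=s(e')$. The $r$ colors on $e'$ are distinct and belong to $\Phi(e)$, so
$\Phi(e')=\Phi(e)$. Adding them up gives $\phi(s')=\phi(s)$. Moreover $e\subseteq V_s$,
$e'\subseteq V_{s'}$ and $e'\subseteq V_s$, and therefore
\begin{align*}
\|s-s'\|^2&=\sum_{x\in e}\ip{x}{s}+\sum_{x\in e'}\ip{x}{s'}-2\sum_{x\in e'}\ip{x}{s}\\
&\le\Big(r\mu+\frac t4\Big)+\Big(r\mu+\frac t4\Big)-2\Big(r\mu-\frac t4\Big)=t.
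\end{align*}
Lemma~\ref{short}, applied to $s-s'$, gives $s'=s$. So the edges with the label of $e$ are
exactly the edges of $G[U]$. \qed

\section{Summary}
\label{s5}

The geometric construction of \cite{AMS}, the protocols of \cite{AS} and
Construction~\ref{con} all use a quadratic identity to confine an error vector to a small
ball. The earlier proofs then count the lattice points in that ball, and use the count to run
a greedy coloring. Here the error vector $s-s'$ lies in the kernel of $\phi$ by the choice of
the labels, and so it vanishes. The table lists the steps that each proof takes to reach the
decomposition.

\begin{center}
\small
\begin{tabular}{|p{2.5cm}|p{3.8cm}|p{3.8cm}|p{3.8cm}|}
\hline
 & Alon, Moitra, Sudakov & Alon, Shraibman & Construction~\ref{con}\\
\hline
Edge rule & Typical distance & Typical pairwise distances &
Typical inner products with the sum, distinct colors\\
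\hline
Removing the error & Volume of a ball, then greedy coloring of edges &
Volume of a ball, then greedy coloring of vertices & Lemma~\ref{short}\\
\hline
Obtaining the systems & Round midpoints with balanced signs, split subgraphs of small
degree, remove overlaps & Pass from transcripts to cylinder intersections, then exclude
stars & Group the edges by label\\
\hline
The case $k>3$ & Not treated & Reduce to three players, then symmetrize & Same proof\\
\hline
\end{tabular}
\end{center}

\end{document}
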